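\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gon}{gon}

\begin{document}

\title{Pencils on regular subdivisions of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker's gonality conjecture predicts that a finite graph of genus $g$ has gonality at most $\fl{(g+3)/2}$. The inequality is known to hold once every edge is divided into the same suitable number $k$ of parts, and Christ and Ma bounded $k$ by a quantity of order $2^{g}$, up to a power of $g$. We lower the bound to $2^{\fl{g/2}}$. We deduce this from a specialization theorem for pencils in which $k$ is bounded in terms of the degree alone. The conjecture itself, which is the case $k=1$, is not proved here.
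\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

This paper concerns the denominators of special divisors on a graph. Let $G$ be a finite graph of genus $g$, with the divisor theory of Baker and Norine \cite{BN}. Baker conjectured in \cite[Conjecture 3.9(1)]{B} that $G$ carries a divisor of degree $d$ and rank at least $r$ as soon as
\[
\rho(g,r,d)=g-(r+1)(g-d+r)\ge 0.
\]
The case $r=1$ is the \emph{gonality conjecture}: $\gon(G)\le\fl{(g+3)/2}$. Atanasov and Ranganathan proved both statements for $g\le5$ in \cite{AR}. In general they are open; see \cite{M} for a recent account.

What algebraic geometry provides is a divisor on a subdivision. Let $\sigma_k(G)$ be the \emph{regular subdivision} of $G$, in which every edge is replaced by a path with $k$ edges. Baker showed in \cite[Theorem 3.12]{B} that the expected divisor exists on $\sigma_k(G)$ for some $k$. It is the specialization of a linear series on a curve with dual graph $G$, and $k$ is the ramification index of a field over which the series is defined. Subdividing is not harmless: van Dobben de Bruyn, Smit and van der Wegen found graphs with $\gon(\sigma_2(G))<\gon(G)$ in \cite{DSW}.

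The next question is how large $k$ has to be. Christ and Ma proved in \cite[Theorem 1]{CM} that one can take
\begin{equation}\label{eq:CM}
k\le g!\prod_{i=0}^r\frac{i!}{(g-d+r+i)!},
\end{equation}
the degree of the Brill--Noether locus with respect to the theta divisor. For the gonality conjecture, the right hand side is the Catalan number $\frac1{m+1}\binom{2m}{m}$ if $g=2m$, and $\binom{2m+1}{m}$ if $g=2m+1$. We know of no better published bound.

It matters here that all edges are divided into the \emph{same} number of parts. A regular subdivision has the same metric graph as $G$, up to scale. So the question is about the denominators of the points of one fixed tropical Brill--Noether locus, and the conjecture asks for an integral point. Subdividing different edges differently changes the metric graph. That leads to the stable gonalities of \cite{CKK} and \cite{BWZ}, which we do not consider.

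\subsection{Outline of the results}

Our first result replaces the bound \eqref{eq:CM} in the gonality conjecture by roughly its square root. It is proved as Theorem \ref{thm:main}.

\begin{thma}
Let $G$ be a graph of genus $g\ge2$, and let $d$ be an integer with $g/2+1\le d\le g+1$. Then $\gon(\sigma_k(G))\le d$ for some $k\le 2^{g-d+1}$. In particular,
\[
\gon(\sigma_k(G))\le\Big\lfloor\frac{g+3}{2}\Big\rfloor\quad\text{ for some }k\le 2^{\fl{g/2}}.
\]
\end{thma}

The last bound is smaller than \eqref{eq:CM} for every odd $g\ge 3$ and every even $g\ge10$. It is still exponential, so it falls well short of the conjecture.

We make no attempt to bound a field of definition. We take a pencil over the algebraic closure, specialize it, and then move the resulting divisor on the metric graph until its denominators are small. The new divisor need not come from the curve. This works for any pencil, and gives the following form of Baker's specialization inequality for the geometric gonality (Theorem \ref{thm:spec}).

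\begin{thmb}
Let $X$ be a smooth, projective, geometrically connected curve over a complete discretely valued field with algebraically closed residue field. Let $G$ be the dual graph of a regular semistable model of $X$ whose special fiber has smooth components. If $X$ has gonality $d$ over the algebraic closure, then $\gon(\sigma_k(G))\le d$ for some $k\le2^{d-1}$.
\end{thmb}

There is no restriction on the characteristic or on the genera of the components.

The method is as follows. The conditions for a divisor to keep its rank while its points move are linear inequalities. This observation is used in \cite{DG}, \cite{BWZ} and \cite{DSW} to pass from metric graphs to subdivisions, or to bound the size of a subdivision. If all the inequalities bounded differences of two variables, total unimodularity would give an integral solution. We show that for a pencil they do have this shape, in suitable variables, apart from one equation $a+b=2c$ for each edge that contains a point of the divisor in its interior. The reason is the ultrametric inequality. It reflects the fact that a pencil maps the graph to a tree, which is also the starting point of \cite{CKK} and \cite{DV}. Each of the extra equations costs a factor of at most $2$ in the denominator.

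In higher rank we do not have this structure, but the same inequalities still give a bound (Theorem \ref{thm:higher}).

\begin{thmc}
Let $G$ be a graph of genus $g$. Let $r\ge1$ and $d$ be integers with $g-d+r\ge1$ and $\rho(g,r,d)\ge0$, and set $N=r(g-d+r)$. Then $\sigma_k(G)$ has a divisor of degree $d$ and rank at least $r$ for some $k\le N^{N/2}$.
\end{thmc}

For fixed $r$ and $g-d+r$ this bound is independent of $g$, whereas \eqref{eq:CM} grows like $g!$. It is meant for large $\rho$, and we claim no improvement from it when $\rho=0$.

\section{Preliminaries}

\subsection{Graphs and metric graphs}

A \emph{graph} is finite, connected and without loops; multiple edges are allowed. Let $G$ be a graph with vertex set $V$ and edge set $E$. Its genus is $\#E-\#V+1$. We fix an orientation, and write $s(e)$ and $t(e)$ for the source and the target of an edge $e$.

Let $\Gamma$ be the metric graph obtained from $G$ by giving length $1$ to every edge. We identify an edge $e$ with $[0,1]$, so that $s(e)=0$ and $t(e)=1$. The vertices of $\sigma_k(G)$ are the points of $\Gamma$ with coordinate in $\frac1k\Z$. We denote this set by $V_k$.

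A \emph{rational function} on $\Gamma$ is a continuous piecewise affine function $F\colon\Gamma\to\R$ with integer slopes. The coefficient of $\dv(F)$ at a point is \emph{minus} the sum of the outgoing slopes of $F$ there. Two divisors are equivalent if they differ by some $\dv(F)$. A divisor $D$ has rank at least $r$ if $D-A$ is equivalent to an effective divisor for every effective divisor $A$ of degree $r$. The rank on a finite graph is defined in the same way, using divisors supported on the vertices and the Laplacian \cite{BN}. The \emph{gonality} is the least degree of a divisor of rank at least $1$.

We need two facts about ranks. The first is due to Luo \cite{L}. The second is due to Hladk\'y, Kr\'al' and Norine \cite{HKN}, and is also proved in \cite{L}.

\begin{Thm}\label{thm:rank}
Let $D$ be a divisor on $\Gamma$.
\begin{itemize}
\item[(1)] If $D-A$ is equivalent to an effective divisor for every effective divisor $A$ of degree $r$ supported on $V$, then $D$ has rank at least $r$.
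\item[(2)] If $D$ is supported on $V_k$, then its ranks on $\Gamma$ and on $\sigma_k(G)$ are equal.
\end{itemize}
\end{Thm}

\subsection{Curves and their skeleta}\label{sec:curves}

Let $X$ and $G$ be as in Theorem B. Let $K$ be the completion of an algebraic closure of the ground field, with absolute value normalized so that $-\log|\varpi|=1$ for a uniformizer $\varpi$. Then $\Gamma$ is a skeleton of the Berkovich analytification of $X_K$. In particular, every point $x\in\Gamma$ is an absolute value $|\cdot|_x$ on $K(X)$ that extends the one on $K$ and satisfies the ultrametric inequality.

There is a retraction $\tau\colon X(K)\to\Gamma$, and its fiber over each vertex is infinite. For a nonzero $f\in K(X)$ we set
\[
F_f(x)=-\log|f|_x,\qquad x\in\Gamma.
\]
By the slope formula \cite[Theorem 5.15]{BPR}, $F_f$ is a rational function on $\Gamma$ and
\begin{equation}\label{eq:slope}
\dv(F_f)=\tau_*\dv(f).
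\end{equation}

\begin{Rem}\label{rem:exists}
Every graph $G$ arises in this way from a curve over $\mathbb C((\varpi))$ whose genus equals the genus of $G$. See Conrad's Appendix B to \cite{B}.
\end{Rem}

The next lemma lets us put many points of a special divisor at vertices.

\begin{Lem}\label{lem:BN}
Assume that $K$ has characteristic $0$ and that $X$ has genus $g\ge 2$. Let $r\ge1$ and $d$ satisfy $g-d+r\ge0$ and $\rho=\rho(g,r,d)\ge0$. Then there is an effective divisor $\mathcal D$ of degree $d$ on $X_K$ such that $h^0(\mathcal D)\ge r+1$ and at most $r(g-d+r)$ points of $\tau_*\mathcal D$ lie outside $V$.
\end{Lem}

\begin{proof}
By the existence theorem of Kempf and Kleiman--Laksov, $W^r_d(X_K)$ is nonempty of dimension at least $\rho$ \cite[Chapter V]{ACGH}. Its preimage $Y$ in the symmetric product $X_K^{(d)}$ is therefore closed of dimension at least $\rho+r$. For $x\in X(K)$, the effective divisors that contain $x$ form an ample divisor on $X_K^{(d)}$ \cite[Chapter VII, \S2]{ACGH}.

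Choose $\rho+r$ distinct points of $X(K)$ that retract to vertices. The corresponding $\rho+r$ ample divisors have a common point $\mathcal D$ on $Y$. The number of remaining points of $\mathcal D$ is $d-\rho-r=r(g-d+r)$.
\end{proof}

\section{Rounding divisors on a metric graph}

In this section we find inequalities under which a divisor can be moved without losing its rank. We then solve them with a small denominator for the families of functions that come from pencils.

\subsection{Moving points along edges}

Let $D$ be an effective divisor on $\Gamma$. For an edge $e$ with interior $e^\circ=(0,1)$ we define
\[
n_e=\sum_{z\in e^\circ}D(z)\qquad\text{and}\qquad p_e=\sum_{z\in e^\circ}D(z)(1-z).
\]
Thus $0\le p_e\le n_e$, and $p_e=0$ if $D$ has no point in $e^\circ$.

\begin{Def}
A real number $x'$ is \emph{close} to a real number $x$ if $\fl x\le x'\le\ce x$. A \emph{displacement} of $D$ is a vector $p'=(p'_e)_{e\in E}$ such that $p'_e$ is close to $p_e$ for every $e$.
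\end{Def}

Closeness is not symmetric: the only number close to an integer is that integer. If $x'$ is close to $x$, then $-x'$ is close to $-x$, the number $x'+n$ is close to $x+n$ for $n\in\Z$, and
\begin{equation}\label{eq:close}
\fl{x'}\ge\fl x\qquad\text{and}\qquad\ce{x'}\le\ce x.
\end{equation}

Let $p'$ be a displacement of $D$, so that $0\le p'_e\le n_e$. We define an effective divisor $D'_e$ of degree $n_e$ on the closed edge $e$. Put $\fl{p'_e}$ points at $s(e)$. If $p'_e\notin\Z$, put one point at the coordinate $\ce{p'_e}-p'_e$. Put the remaining points at $t(e)$. Then
\[
\sum_{z\in[0,1]}D'_e(z)(1-z)=p'_e.
\]
We set
\[
D[p']=\sum_{v\in V}D(v)\,v+\sum_{e\in E}D'_e.
\]
This effective divisor has the same degree as $D$. It is supported on $V_k$ if $p'\in(\frac1k\Z)^E$.

For a function $y$ defined at least on $V$, we write $\delta_ey=y(t(e))-y(s(e))$.

\begin{Prop}\label{prop:move}
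Let $D$ be an effective divisor on $\Gamma$, let $A$ be an effective divisor supported on $V$, and let $F$ be a rational function with $D+\dv(F)\ge A$. Let $p'$ be a displacement of $D$. Assume that there is a function $y\colon V\to\R$ such that
\begin{equation}\label{eq:key}
\delta_ey-p'_e\ \text{ is close to }\ \delta_eF-p_e\quad\text{ for every }e\in E.
\end{equation}
Then $D[p']-A$ is equivalent to an effective divisor.
\end{Prop}

\begin{proof}
Set $\xi_e=\delta_eF-p_e$ and $\xi'_e=\delta_ey-p'_e$.

We first bound $A$ from above. On an edge $e$ consider the function
\[
P_e(x)=\sum_{z\in e^\circ}D(z)\max(0,x-z).
\]
It has initial slope $0$ and final slope $n_e$, with $P_e(0)=0$ and $P_e(1)=p_e$. Its divisor on $e^\circ$ is $-D$. Hence $\dv(F-P_e)=D+\dv(F)\ge0$ on $e^\circ$, which says that $F-P_e$ is concave. The slopes of $F-P_e$ are integers and their mean is $\xi_e$. So its initial slope is at least $\ce{\xi_e}$ and its final slope is at most $\fl{\xi_e}$.

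It follows that the outgoing slope of $F$ along $e$ is at least $\ce{\xi_e}$ at $s(e)$, and at least $-\fl{\xi_e}-n_e$ at $t(e)$. For every $v\in V$ we get
\begin{equation}\label{eq:upper}
A(v)\le D(v)-\sum_{s(e)=v}\ce{\xi_e}+\sum_{t(e)=v}\big(\fl{\xi_e}+n_e\big).
\end{equation}

Next we construct a function for $D[p']$. On $e$ set
\[
P'_e(x)=\sum_{z\in[0,1]}D'_e(z)\max(0,x-z).
\]
Then $P'_e(0)=0$ and $P'_e(1)=p'_e$. The initial slope of $P'_e$ is $D'_e(0)$ and its final slope is $n_e-D'_e(1)$. Let $\lambda_e=\xi'_e-\fl{\xi'_e}$. Let $Q_e$ be the concave function with $Q_e(0)=0$ that has slope $\ce{\xi'_e}$ on $[0,\lambda_e]$ and slope $\fl{\xi'_e}$ on $[\lambda_e,1]$. Then $Q_e(1)=\xi'_e$. The initial and final slopes of $Q_e$ are $\ce{\xi'_e}$ and $\fl{\xi'_e}$, also when $\xi'_e$ is an integer.

The function $y(s(e))+P'_e+Q_e$ takes the values $y(s(e))$ and $y(t(e))$ at the ends of $e$. So these functions glue to a rational function $F'$ on $\Gamma$. On $e^\circ$ we have $D[p']+\dv(F')=\dv(Q_e)\ge0$. At a vertex $v$, the terms $D'_e(0)$ and $D'_e(1)$ of $D[p']$ cancel against the same terms in the slopes of $P'_e$, and we find
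\[
\big(D[p']+\dv(F')\big)(v)=D(v)-\sum_{s(e)=v}\ce{\xi'_e}+\sum_{t(e)=v}\big(\fl{\xi'_e}+n_e\big).
\]
By \eqref{eq:key}, \eqref{eq:close} and \eqref{eq:upper}, this is at least $A(v)$. Hence $D[p']+\dv(F')\ge A$.
\end{proof}

\subsection{Rounding arithmetic progressions}

Recall that a square matrix has determinant $0$ or $\pm1$ if each of its rows has at most one entry $1$, at most one entry $-1$, and no other nonzero entry. This is the total unimodularity of incidence matrices of directed graphs \cite[\S19.3]{S}.

\begin{Lem}\label{lem:round}
Let $S\subset\R$ be a finite nonempty set. For $i=1,\dots,N$, let $a_i,b_i,c_i\in S$ satisfy $a_i+b_i=2c_i$. Then there are a positive integer $k\le2^N$ and a map $\pi\colon S\to\frac1k\Z$ such that:
\begin{itemize}
\item[(1)] $\pi(x)-\pi(x')$ is close to $x-x'$ for all $x,x'\in S$;
\item[(2)] $\pi(a_i)+\pi(b_i)=2\pi(c_i)$ for $i=1,\dots,N$.
\end{itemize}
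\end{Lem}

\begin{proof}
Fix $x_0\in S$. Let $\Pi\subset\R^S$ be the set of maps $\pi\colon S\to\R$ that satisfy (1), (2) and $\pi(x_0)=0$. It is a polyhedron, it is bounded by (1), and it contains the map $x\mapsto x-x_0$. So it has a vertex $\pi$.

This vertex is the solution of a nonsingular square system $M\pi=w$ with $w$ integral, chosen among the defining constraints. Write $(u_x)_{x\in S}$ for the standard basis of $\R^S$. At most $N$ rows of $M$ are of the form
\[
(u_{a_i}-u_{c_i})+(u_{b_i}-u_{c_i}).
\]
Every other row is $u_{x_0}$ or is of the form $u_x-u_{x'}$. By linearity in the rows, $\det M$ is a sum of at most $2^N$ determinants, each equal to $0$ or $\pm1$. Hence $k=|\det M|$ satisfies $1\le k\le2^N$. By Cramer's rule, $\pi$ takes values in $\frac1k\Z$.
\end{proof}

\begin{Exa}
The bound in Lemma \ref{lem:round} is sharp. Take $S=\{0,1,2^{-1},\dots,2^{-N}\}$ and $(a_i,b_i,c_i)=(0,2^{1-i},2^{-i})$. Condition (1) forces $\pi(1)-\pi(0)=1$. Then (2) gives $\pi(2^{-N})-\pi(0)=2^{-N}$, so $2^N$ divides $k$.
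\end{Exa}

\subsection{Ultrametric families}

We now isolate the property of a pencil that allows us to solve \eqref{eq:key} for many functions at once.

\begin{Def}
A family $(F_q)_{q\in V}$ of rational functions on $\Gamma$ is \emph{ultrametric} if for every edge $e$ there is a real number $\eta_e$ such that, for every $q\in V$,
\[
F_q(s(e))=F_q(t(e))\qquad\text{or}\qquad\min\{F_q(s(e)),F_q(t(e))\}=\eta_e.
\]
\end{Def}

The point of the definition is that $\eta_e$ does not depend on $q$.

\begin{Thm}\label{thm:descent}
Let $D$ be an effective divisor of degree $d$ on $\Gamma$ with at most $N$ points outside $V$. Assume that there is an ultrametric family $(F_q)_{q\in V}$ such that $D+\dv(F_q)\ge q$ for every $q\in V$. Then $\gon(\sigma_k(G))\le d$ for some $k\le2^N$.
\end{Thm}

\begin{proof}
Let $E_0$ be the set of edges with $p_e\notin\Z$. Each of them has a point of $D$ in its interior, so $\#E_0\le N$. Consider the finite set
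\[
S=\{F_q(v)\mid q,v\in V\}\cup\bigcup_{e\in E_0}\{\eta_e-p_e,\ \eta_e,\ \eta_e+p_e\}.
\]
Apply Lemma \ref{lem:round} to $S$ and to the relations $(\eta_e+p_e)+(\eta_e-p_e)=2\eta_e$, for $e\in E_0$. We obtain $k\le2^N$ and $\pi\colon S\to\frac1k\Z$. Set $p'_e=p_e$ for $e\notin E_0$, and
\begin{equation}\label{eq:pprime}
p'_e=\pi(\eta_e+p_e)-\pi(\eta_e)=\pi(\eta_e)-\pi(\eta_e-p_e)\qquad\text{for }e\in E_0.
\end{equation}
The two expressions agree by Lemma \ref{lem:round}(2). By Lemma \ref{lem:round}(1), the vector $p'\in(\frac1k\Z)^E$ is a displacement of $D$.

Fix $q\in V$ and define $y(v)=\pi(F_q(v))$ for $v\in V$. We check condition \eqref{eq:key} for $F=F_q$. Let $e$ be an edge, and set $\alpha=F_q(s(e))$ and $\beta=F_q(t(e))$. We must show that
\[
\xi'=\pi(\beta)-\pi(\alpha)-p'_e\quad\text{ is close to }\quad\xi=\beta-\alpha-p_e.
\]
If $e\notin E_0$, then $p'_e=p_e$ is an integer, and the claim follows from Lemma \ref{lem:round}(1). If $e\in E_0$, one of the following cases occurs, because the family is ultrametric.

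\smallskip
\emph{Case 1: $\alpha=\beta$.} Then $\xi=-p_e$ and $\xi'=-p'_e$, and we know that $p'_e$ is close to $p_e$.

\smallskip
\emph{Case 2: $\alpha=\eta_e$.} The first expression in \eqref{eq:pprime} gives
\[
\xi=\beta-(\eta_e+p_e)\qquad\text{and}\qquad\xi'=\pi(\beta)-\pi(\eta_e+p_e),
\]
and Lemma \ref{lem:round}(1) applies.

\smallskip
\emph{Case 3: $\beta=\eta_e$.} The second expression in \eqref{eq:pprime} gives
\[
\xi=(\eta_e-p_e)-\alpha\qquad\text{and}\qquad\xi'=\pi(\eta_e-p_e)-\pi(\alpha),
\]
and Lemma \ref{lem:round}(1) applies again.

\smallskip
By Proposition \ref{prop:move}, $D[p']-q$ is equivalent to an effective divisor for every $q\in V$. The divisor $D[p']$ has degree $d$ and is supported on $V_k$. By Theorem \ref{thm:rank}, it has rank at least $1$ on $\sigma_k(G)$.
\end{proof}

\section{Special divisors on regular subdivisions}

\subsection{Pencils}

We keep the notation of Section \ref{sec:curves}. The following lemma says that the members of a pencil, written as $f-c$, give an ultrametric family.

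\begin{Lem}\label{lem:ultra}
Let $f\in K(X)$ be nonconstant and let $u,v\in\Gamma$. The number
\[
m(c)=\max\{|f-c|_u,|f-c|_v\}
\]
is the same for all $c\in K$ such that $|f-c|_u\ne|f-c|_v$.
\end{Lem}

\begin{proof}
Suppose that $c$ and $c'$ are two such constants and that $m(c)>m(c')$. Exchanging $u$ and $v$ if necessary, we may assume $m(c)=|f-c|_u>|f-c|_v$. We compute the absolute value of the constant $c'-c=(f-c)-(f-c')$ in two ways. At $u$ we have $|f-c|_u>m(c')\ge|f-c'|_u$, hence $|c'-c|=m(c)$. At $v$ we have
\[
|c'-c|\le\max\{|f-c|_v,|f-c'|_v\}<m(c).
\]
This is a contradiction.
\end{proof}

\begin{Prop}\label{prop:pencil}
Let $\mathcal D$ be an effective divisor of degree $d$ on $X_K$ with $h^0(\mathcal D)\ge2$. If at most $N$ points of $\tau_*\mathcal D$ lie outside $V$, then $\gon(\sigma_k(G))\le d$ for some $k\le2^N$.
\end{Prop}

\begin{proof}
Choose a nonconstant $f\in K(X)$ with $\mathcal D+\dv(f)\ge0$. For each $q\in V$ choose a point $x_q\in X(K)$ outside the support of $\mathcal D$ with $\tau(x_q)=q$, and set $c_q=f(x_q)\in K$. Then
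\[
\mathcal D+\dv(f-c_q)\ge x_q.
\]
Set $D=\tau_*\mathcal D$ and $F_q=F_{f-c_q}$. By \eqref{eq:slope}, we have $D+\dv(F_q)\ge q$.

Apply Lemma \ref{lem:ultra} to the ends of an edge $e$. It shows that $\min\{F_q(s(e)),F_q(t(e))\}=-\log m(c_q)$ is the same for all $q$ with $F_q(s(e))\ne F_q(t(e))$. Let $\eta_e$ be this value, or $0$ if there is no such $q$. Thus $(F_q)_{q\in V}$ is ultrametric, and Theorem \ref{thm:descent} applies.
\end{proof}

\begin{Thm}\label{thm:spec}
Let $X$ and $G$ be as in Theorem B. If $X$ has gonality $d$ over the algebraic closure of its ground field, then $\gon(\sigma_k(G))\le d$ for some $k\le2^{d-1}$.
\end{Thm}

\begin{proof}
Take a morphism $X_K\to\mathbb P^1_K$ of degree $d$. Let $\mathcal D$ be its fiber through a point that retracts to a vertex. At most $d-1$ points of $\tau_*\mathcal D$ lie outside $V$, so the result follows from Proposition \ref{prop:pencil}.
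\end{proof}

\begin{Thm}\label{thm:main}
Let $G$ be a graph of genus $g\ge2$, and let $d$ be an integer with $g/2+1\le d\le g+1$. Then $\gon(\sigma_k(G))\le d$ for some $k\le2^{g-d+1}$. For $d=\fl{(g+3)/2}$ the bound is $k\le2^{\fl{g/2}}$.
\end{Thm}

\begin{proof}
By Remark \ref{rem:exists}, there is a curve $X$ of genus $g$ over $\mathbb C((\varpi))$ with dual graph $G$. We have $\rho(g,1,d)=2d-g-2\ge0$ and $g-d+1\ge0$. Lemma \ref{lem:BN} with $r=1$ gives a divisor to which Proposition \ref{prop:pencil} applies with $N=g-d+1$. For the last statement, note that $g+1-\fl{(g+3)/2}=\fl{g/2}$.
\end{proof}

\begin{Rem}
By the Riemann--Roch theorem for graphs \cite{BN}, the same graph $\sigma_k(G)$ carries a divisor of degree $2g-2-d$ and rank at least $g-d$. So Theorem \ref{thm:main} also covers the cases of Baker's existence conjecture that are dual to pencils.
\end{Rem}

\subsection{Higher rank}

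Without an ultrametric family we can still eliminate the function $y$ from \eqref{eq:key}. What remains is one inequality for each oriented cycle of $G$.

\begin{Thm}\label{thm:higher}
Let $G$ be a graph of genus $g$. Let $r\ge1$ and $d$ be integers with $g-d+r\ge1$ and $\rho(g,r,d)\ge0$, and set $N=r(g-d+r)$. Then $\sigma_k(G)$ has a divisor of degree $d$ and rank at least $r$ for some $k\le N^{N/2}$.
\end{Thm}

\begin{proof}
The hypotheses force $g\ge2$. Choose $X$ by Remark \ref{rem:exists} and $\mathcal D$ by Lemma \ref{lem:BN}, and set $D=\tau_*\mathcal D$. Let $A$ be an effective divisor of degree $r$ supported on $V$. It lifts to an effective divisor on $X_K$, and some member of $|\mathcal D|$ contains the lift. By \eqref{eq:slope}, there is a rational function $F_A$ on $\Gamma$ with $D+\dv(F_A)\ge A$. Set $\xi^A_e=\delta_eF_A-p_e$.

For a vector $p'\in\R^E$, condition \eqref{eq:key} for $F_A$ is the system
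\[
p'_e+\fl{\xi^A_e}\le\delta_ey\le p'_e+\ce{\xi^A_e},\qquad e\in E.
\]
A system of upper bounds on differences is solvable if and only if the bounds have nonnegative sum around every directed cycle \cite[Theorem 8.2]{S2}. In our case this means that
\begin{equation}\label{eq:cycle}
\sum_{e\in\gamma^+}\big(p'_e+\ce{\xi^A_e}\big)-\sum_{e\in\gamma^-}\big(p'_e+\fl{\xi^A_e}\big)\ge0
\end{equation}
for every oriented cycle $\gamma$ of $G$. Here $\gamma^+$ and $\gamma^-$ are the sets of edges that $\gamma$ traverses forwards and backwards.

Let $\Pi$ be the polytope of displacements of $D$ that satisfy \eqref{eq:cycle} for all $A$ and $\gamma$. It contains $(p_e)_{e\in E}$, since for this vector $y=F_A|_V$ is a solution. Whenever $p_e\in\Z$, the coordinate $p'_e$ is constant on $\Pi$ and equal to $p_e$. So $\Pi$ is defined, in at most $N$ variables, by inequalities with coefficients in $\{0,\pm1\}$ and integral constant terms.

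Let $p'$ be a vertex of $\Pi$. By Cramer's rule and Hadamard's inequality, $p'\in(\frac1k\Z)^E$ for some $k\le N^{N/2}$. By Proposition \ref{prop:move} and Theorem \ref{thm:rank}, the divisor $D[p']$ has degree $d$ and rank at least $r$ on $\sigma_k(G)$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves, Volume I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem[AR]{AR} S. Atanasov, D. Ranganathan, \emph{A note on Brill--Noether existence for graphs of low genus}, Michigan Math. J. 67 (2018), 175--198.

\bibitem[B]{B} M. Baker, \emph{Specialization of linear systems from curves to graphs}, with an appendix by B. Conrad, Algebra Number Theory 2 (2008), 613--653.

\bibitem[BN]{BN} M. Baker, S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

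\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in: Tropical and non-Archimedean geometry, Contemp. Math. 605 (2013), 93--121.

\bibitem[BWZ]{BWZ} H. Bodlaender, M. van der Wegen, T. van der Zanden, \emph{Stable divisorial gonality is in NP}, Theory Comput. Syst. 65 (2021), 428--440.

\bibitem[CM]{CM} K. Christ, Q. Ma, \emph{Bounding the number of graph refinements for Brill--Noether existence}, arXiv:2304.07405.

\bibitem[CKK]{CKK} G. Cornelissen, F. Kato, J. Kool, \emph{A combinatorial Li--Yau inequality and rational points on curves}, Math. Ann. 361 (2015), 211--258.

\bibitem[DG]{DG} J. van Dobben de Bruyn, D. Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, Algebr. Comb. 3 (2020), 941--953.

\bibitem[DSW]{DSW} J. van Dobben de Bruyn, H. Smit, M. van der Wegen, \emph{Discrete and metric divisorial gonality can be different}, J. Combin. Theory Ser. A 189 (2022), 105619.

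\bibitem[DV]{DV} J. Draisma, A. Vargas, \emph{Catalan-many tropical morphisms to trees; Part I: Constructions}, J. Symbolic Comput. 104 (2021), 580--629.

\bibitem[HKN]{HKN} J. Hladk\'y, D. Kr\'al', S. Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A 120 (2013), 1521--1538.

\bibitem[L]{L} Y. Luo, \emph{Rank-determining sets of metric graphs}, J. Combin. Theory Ser. A 118 (2011), 1775--1793.

\bibitem[M]{M} M. Manjunath, \emph{Asymptotic Brill--Noether existence at the half-canonical degree: energy pairing, Cheeger inequality and covering radii}, arXiv:2607.15213.

\bibitem[S1]{S} A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[S2]{S2} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Algorithms and Combinatorics 24, Springer, 2003.

\end{thebibliography}

\end{document}
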